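# From an avoided transition to a real one: An exact equation of state for hard disks in a wide channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** For hard disks in a channel slightly too wide for two close-packed rows, the longitudinal force extrapolates to infinity at a packing fraction $\phi_K$ below close packing. The divergence is avoided, and it has been conjectured to be the remnant of a true transition in wide channels. We study disks of diameter $\sigma$ in a channel that is wider by $\epsilon\sigma$ than $n$ close-packed rows. Without assuming crystalline order, we prove upper and lower bounds on the entropy that coincide when $\epsilon\to0$ and then $n\to\infty$. In this limit the equation of state is found in closed form, and the avoided transition becomes a first-order transition between a flat and a buckled crystal. It occurs at the force $\beta F\sigma\simeq2.4554\,n(n+1)/\epsilon^2$, the entropy jumps by $1.2564\,k_B$ per disk, and $\phi_K$ lies inside the coexistence interval. For every fixed $n\ge2$, the apparent divergence at $\phi_K$ has effective dimensionality $1$.

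## I. Introduction

Hard disks between two walls are one of the few dense particle systems whose equilibrium properties can be calculated without approximation. The calculations rely on the transfer matrix [1–3], and so have been limited to channels that hold about two rows. Such channels can show sharp crossovers but no phase transition. It is natural to ask what the crossovers become when there are many rows.

Godfrey and Moore [2] found a notable example in a channel of width $1.95\,\sigma$. Over a range of densities their numerical results follow

$$\beta F\simeq\frac{d_{\rm eff}N}{L(1-\phi/\phi_K)},\tag{1}$$

with $d_{\rm eff}\simeq0.91$. Here $\phi_K$ is the packing fraction of straight rows of touching disks. The divergence is avoided because the rows buckle, forming the denser crystal discussed in Ref. [4]. Godfrey and Moore compared this behavior with the ideal glass transition, and conjectured that in wide channels it evolves into the hexatic–crystal transition.

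Later work linked the same feature to an avoided Gardner transition [5]. The closest study to ours is Ref. [6], where the excess width $\epsilon$ of the two-row channel was varied. Its numerical results indicate that the equation of state depends on $\epsilon^2F$ and that the largest correlation length grows as $1/\epsilon$. We adopt this scaling.

Less is known for many rows. Confined crystals, including buckled ones, have been studied by simulation and free-volume approximations [7,8], and disks in channels by approximate integral equations [9]. At infinite pressure, Molnár's buckled packings were proved optimal for up to three rows by Kertész and Füredi (see Ref. [10]). We know of no exact equation of state for buckling in a wide channel.

In this paper we obtain one. The mechanism is simple. Let a fraction $\theta$ of the spare width be collected into a crack that zigzags from wall to wall. Every disk loses transverse room, at an entropy cost $-\ln(1-\theta)$. Every row shortens where it crosses the crack, by an amount proportional to $\theta^2$. Since the cost is linear at small $\theta$ and the gain is quadratic, the crack opens discontinuously. Most of the work lies in proving that no other arrangement, including those with sliding rows or defects, does better.

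Section II defines the model and its transfer operator. Section III states the bounds on the entropy and derives the equation of state from them. The upper bound is proved in Secs. IV and V, and the lower bound in Sec. VI. Section VII identifies the order parameter, and Sec. VIII compares the results with those for two rows.

## II. Model and transfer operator

### A. Scaled variables

We set $\sigma=k_B=1$. The centers of $N$ disks lie in $0\le x\le L$, $0\le y\le h$, where

$$h=(n-1)\sqrt3/2+\epsilon,\qquad n\ge2 .$$

We call the lines $y=0$ and $y=h$ the walls. The full width of the channel is $H_d=h+1$, so that $\phi=N\pi/(4LH_d)$ and $\phi_K=n\pi/(4H_d)$. The system of Ref. [2] has $n=2$ and $\epsilon\simeq0.084$.

Let $Q(N,L)$ be the configuration integral, including the factor $1/N!$. Joining two channels gives

$$Q(N_1+N_2,L_1+L_2+1)\ge Q(N_1,L_1)\,Q(N_2,L_2).$$

By the standard argument [11], the entropy per disk $\mathcal S=\lim N^{-1}\ln Q$ therefore exists and is concave in $L/N$. Its slope is $\beta F$.

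We define a scaled length $\ell$ and a scaled force $p$ by

$$\frac{\phi_K}{\phi}=\frac{nL}{N}=1+\frac{\epsilon^2\ell}{n+1},\qquad p=\frac{\beta F\epsilon^2}{n(n+1)}.\tag{2}$$

Then $p=\partial\mathcal S/\partial\ell$, and $\ell=0$ corresponds to $\phi_K$.

The limit $N\to\infty$ is always taken first, and $o(1)$ refers to the subsequent limit $\epsilon\to0$. Constants $C$, and those implied by $O(\cdot)$, may depend on $n$, $\ell$ and $p$, but not on $\epsilon$, $N$ or the block size $M$ introduced below.

### B. The interlacing operator

Let $\mathsf K$ be the integral operator with kernel

$$\mathbf 1\{0\le u_1\le u_2\le\dots\le u_n\le1\},\tag{3}$$

which maps square-integrable functions of $u_1,u_3,\dots$ to functions of $u_2,u_4,\dots$. Baryshnikov and Romik [12] diagonalized this operator in a study of Young tableaux, extending a method of Elkies [13].

For $n=2m$ the kernel equals $\det[\mathbf 1\{u_{2i-1}\le u_{2j}\}]$ on ordered coordinates. Thus $\mathsf K$ is the $m$-fold antisymmetric power of the integration operator on $[0,1]$, whose singular values are $2/[(2j-1)\pi]$. For $n=2m+1$ the determinant has an extra constant column. This projects out the constant function, and the one-particle singular values become $1/(j\pi)$. In both cases

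$$\|\mathsf K\|=\mu_n=\prod_{j=n-1,\,n-3,\,\dots>0}\frac{2}{\pi j}.\tag{4}$$

The largest singular value is simple. Its normalized singular functions, $\psi$ and $\psi'$, are Slater determinants of sines or cosines. They are bounded and, because the kernel is nonnegative, may be taken positive almost everywhere on the ordered region.

If the upper limit $1$ in (3) is replaced by $\lambda$, a change of scale shows that the norm becomes $\mu_n\lambda^{n/2}$.

## III. Equation of state

We remove an $\ell$-independent constant from the entropy by writing

$$S_{n,\epsilon}(\ell)=\mathcal S-\ln\frac{\epsilon^3}{n+1}-\frac2n\ln\mu_n .$$

For $p>0$ and $\ell>-1$, define

$$G(p)=\max_{0\le\theta<1}\left[\ln(1-\theta)+p\theta^2\right],\tag{5}$$

$$S(\ell)=\min_{p>0}\left[p\ell-\ln p+G(p)\right].\tag{6}$$

**Theorem.** *For every $n\ge2$, $\ell>-1$ and $p>0$,*

$$S(\ell)\le\liminf_{\epsilon\to0}S_{n,\epsilon}(\ell)\le\limsup_{\epsilon\to0}S_{n,\epsilon}(\ell)\le p\ell-\ln p+G(p)+e_n(p),\tag{7}$$

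*where*

$$e_n(p)=\frac pn+10\sqrt{\frac{p\ln(n+2)}{n}} .$$

The expression minimized in (6) is strictly convex in $p$. It has a unique minimizer $p_\infty(\ell)$, and $S'(\ell)=p_\infty(\ell)$. Putting $p=p_\infty(\ell)$ in (7) shows that the entropy tends to $S(\ell)$ as $n\to\infty$. Convergence of concave functions to a differentiable limit implies convergence of their slopes, so the scaled force tends to $p_\infty(\ell)$. The inner limit $\epsilon\to0$ may here be either the upper or the lower limit.

It remains to evaluate (5). The endpoint $\theta=0$ is always a local maximum, with value zero. For $p>2$ there is a second local maximum, at the larger root of $2p\theta(1-\theta)=1$. Its value increases with $p$ and passes through zero when

$$-\ln(1-\theta_c)=\frac{\theta_c}{2(1-\theta_c)} .$$

This gives

$$\theta_c\simeq0.7153,\qquad p_c=\frac1{2\theta_c(1-\theta_c)}\simeq2.4554.\tag{8}$$

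For $p\ne p_c$, stationarity in (6) gives $\ell=1/p-\theta^2$. At $p_c$ the slope of $G$ jumps from $0$ to $\theta_c^2$, and the length jumps from

$$\ell_f=1/p_c\simeq0.4073\qquad\text{to}\qquad\ell_b=1/p_c-\theta_c^2\simeq-0.1044 .$$

The complete equation of state is

$$p_\infty(\ell)=\begin{cases}1/\ell, & \ell\ge\ell_f\quad\text{(flat crystal)},\\[2pt] p_c, & \ell_b\le\ell\le\ell_f\quad\text{(coexistence)},\\[2pt] \dfrac1{2\theta(1-\theta)},\quad\theta=\dfrac{1+\sqrt{1-3\ell}}3, & -1<\ell\le\ell_b\quad\text{(buckled crystal)}.\end{cases}\tag{9}$$

On the two outer branches,

$$S(\ell)=1+\ln(\ell+\theta^2)+\ln(1-\theta),\tag{10}$$

with $\theta=0$ on the flat branch. Between them $S$ is linear.

The transition is therefore first order, with an entropy jump of $p_c\theta_c^2\simeq1.2564$ per disk. Since $\ell_b<0<\ell_f$, the density $\phi_K$ lies within the coexistence interval. The flat branch is Eq. (1) with $d_{\rm eff}=1$. On the buckled branch $p(\ell+1)=(1+3\theta)/(2\theta)$. This tends to $2$ at the true divergence, $\ell=-1$, in agreement with the Salsburg–Wood law [14].

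The theorem also gives a result at fixed $n$. Taking $p=1/\ell$ with $\ell$ large, both sides of (7) equal $1+\ln\ell+O(\ell^{-1/2})$. Bounding the slope by difference quotients at $\ell(1\pm\ell^{-1/4})$, we obtain, as $\epsilon\to0$,

$$\frac{\beta FL(1-\phi/\phi_K)}{N}=p\ell=1+O(\ell^{-1/4}).\tag{11}$$

Thus the apparent divergence occurs for any number of rows, and its effective dimensionality in the scaling limit is exactly $1$.

## IV. Entropy of a crystalline block

We first bound an integral over the transverse displacements of a crystal whose rows may have slid relative to one another. Section V reduces the disk problem to this integral.

A block has sites $(r,k)$ with $1\le r\le n$, $1\le k\le2M$ and $r+k$ even. Here $r$ labels rows and $k$ labels columns, spaced by half a diameter. Each site carries a scaled displacement $z_{r,k}$. We represent the walls by two more rows, $z_{0,k}=0$ and $z_{n+1,k}=1$.

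Let $t_r$ be the scaled shear between rows $r$ and $r+1$, with $t_0=t_n=0$. The region $\Omega(t)$ is defined by requiring that all the diagonal gaps

$$g^\pm_{r,k}=z_{r+1,k\pm1}-z_{r,k}\pm t_r\qquad(0\le r\le n)\tag{12}$$

within the block be nonnegative. Neighbors in the same row form a *row bond*, with $\Delta z_{r,k}=z_{r,k+1}-z_{r,k-1}$. We define

$$B=\sum_{\text{row bonds}}(\Delta z)^2,\qquad W=\int_{\Omega(t)}e^{p(n+1)B/2}\,dz .$$

We shall prove that, uniformly for $t$ in any bounded set,

$$\ln W\le nM\left[\frac2n\ln\mu_n+G(p)+e_n(p)\right]+O(1).\tag{13}$$

### A. Two geometrical constraints

The $n+1$ gaps between columns $k$ and $k+1$ form a zigzag path from one wall to the other, which we call path $k$. Their sum is

$$\lambda_k=1+\sum_r(-1)^{r+k}t_r,\qquad\text{so that}\qquad\lambda_{k-1}+\lambda_k=2.\tag{14}$$

In particular $0\le\lambda_k\le2$, and the $z_{r,k}$ are bounded on $\Omega(t)$.

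Each row bond is the horizontal diagonal of a rhombus. The scaled change in the length of the vertical diagonal is $\zeta_{r,k}=z_{r+1,k}-z_{r-1,k}$. From (12),

$$2\zeta_{r,k}=g^+_{r-1,k}+g^-_{r-1,k}+g^+_{r,k-1}+g^-_{r,k+1},$$

$$2(\Delta z_{r,k}+t_{r-1}+t_r)=g^+_{r-1,k}-g^-_{r-1,k}+g^+_{r,k-1}-g^-_{r,k+1}.$$

The gaps are nonnegative, so

$$|\Delta z_{r,k}+t_{r-1}+t_r|\le\zeta_{r,k}.\tag{15}$$

The rhombi of column $k$ use distinct gaps from paths $k-1$ and $k$. Equation (14) therefore gives $\sum_r\zeta_{r,k}\le1$.

Along a row, $\sum_k\Delta z_{r,k}$ telescopes and is $O(1)$. Squaring (15) and summing then gives

$$B\le\sum_{r,k}\zeta_{r,k}^2+O(1).\tag{16}$$

### B. Coarse graining the gaps

Round each gap down to a multiple $\hat g$ of a number $\delta>0$. Let $\hat\lambda_k$ be the sum of the rounded gaps on path $k$, and set

$$\theta_k=(\hat\lambda_{k-1}+\hat\lambda_k)/2\le1 .$$

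On each path at most $2/\delta$ units are shared among $n+1$ gaps, so there are at most $(n+2)^{2/\delta}$ rounded patterns per path. We fix the pattern on every path and bound the integrand and the volume separately.

Let $\hat\zeta$ be half the sum of the four rounded gaps of a rhombus. Then $0\le\zeta-\hat\zeta\le2\delta$, whence $\zeta^2\le\hat\zeta^2+4\delta\zeta$. Also $\sum_r\hat\zeta_{r,k}\le\theta_k$. It follows that

$$\sum_r\zeta_{r,k}^2\le\theta_k^2+4\delta.\tag{17}$$

For the volume we keep only the conditions $g\ge\hat g$. Those on path $k$ define an integral operator from column $k$ to column $k+1$. A translation of each of its $n$ coordinates removes both the shears and the $\hat g$. What remains is the kernel (3) with upper limit $\lambda_k-\hat\lambda_k$. Translations preserve the $L^2$ norm, so this operator has norm $\mu_n(\lambda_k-\hat\lambda_k)^{n/2}$.

The volume is at most a constant, from the two end columns, times the product of these norms. By (14) and the inequality of arithmetic and geometric means,

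$$(\lambda_{k-1}-\hat\lambda_{k-1})(\lambda_k-\hat\lambda_k)\le(1-\theta_k)^2 .$$

Hence the volume is at most

$$C\mu_n^{2M}\prod_{k=2}^{2M-1}(1-\theta_k)^{n/2}.\tag{18}$$

The shears have now dropped out of both estimates. Combining (16)–(18), each column contributes to $\ln W$ at most

$$\ln\mu_n+\frac n2\left[\ln(1-\theta_k)+p\theta_k^2\right]+\frac p2+2p(n+1)\delta+\frac2\delta\ln(n+2).$$

The bracket is at most $G(p)$. Since a column holds $n/2$ disks on average, the last three terms contribute per disk at most

$$\frac pn+6p\delta+\frac{4\ln(n+2)}{n\delta}.$$

The choice $\delta^2=2\ln(n+2)/(3pn)$ makes this less than $e_n(p)$, which proves (13).

## V. Upper bound for the disks

We must now show that an arbitrary configuration consists almost entirely of such blocks. Close the channel into a ring of circumference $L'=L+1$. Extend it by $a=\sqrt3/4$ beyond each wall, so that its width is $n\sqrt3/2+\epsilon$. Write the area of the Voronoi cell of center $i$, within this extended channel, as $\sqrt3/2+D_i$.

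### A. Voronoi cells

We show that $D_i\ge0$, and that small $D_i$ forces local order. Away from the walls this is the classical sector argument for circle packings [15].

Draw a circle of radius $\rho=1/\sqrt3$ about the center. Another center at distance $d<2\rho$ cuts from it a cap of half-angle $\alpha=\arccos(d/2\rho)\le\pi/6$. The caps do not overlap, because three centers cannot lie in a circle of radius less than $\rho$.

Consider a sector of angle $\Theta$ made up of whole caps and of uncut arcs with total angle $\alpha_0$. The part of the cell in this sector has area

$$c\,\Theta+\sum_jf(\alpha_j)+(\tfrac16-c)\alpha_0,\tag{19}$$

where

$$c=\frac{\sqrt3}{4\pi}<\frac16,\qquad f(\alpha)=\frac{\sin2\alpha}6-2c\alpha .$$

The function $f$ is strictly concave and vanishes at $0$ and $\pi/6$. It is therefore at least a positive constant times $\min(\alpha,\pi/6-\alpha)$.

If the center is at least $\rho-a$ from both walls, we take $\Theta=2\pi$ and obtain $D_i\ge0$. When $D_i$ is small, the uncut arcs and the small caps cover a total angle $O(D_i)$. The other caps have $\alpha=\pi/6-O(D_i)$. The centers within distance $1.1$ thus form a unit regular hexagon, up to errors $O(D_i)$.

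Suppose instead that the center has height $y<\rho-a$; the upper wall is treated by symmetry. Put $\omega=\arcsin y$. No other center lies in a direction more than $\omega$ below the horizontal. No cap therefore enters the downward wedge of half-angle $\pi/3-\omega$. The complementary sector lies in the extended channel, and (19) applies to it with $\Theta=4\pi/3+2\omega$.

In the wedge, the cell contains every point $\mathbf q$, measured from the center, that has depth at most $a+y$ and satisfies

$$\mathbf q\cdot(\pm\cos\omega,-\sin\omega)\le\tfrac12 .$$

Each half of this region is a quadrilateral. Splitting it into two triangles with a vertex at the center gives its area as

$$\frac{a/2+3y/8-(a+y)^2y/2}{\cos\omega}-\frac\rho8\ \ge\ \frac{\sqrt3}{12}+\frac{5y}{24},$$

where we used $(a+y)^2<1/3$. Adding both halves to (19) gives $D_i\ge5y/12$, with the nonnegative terms of (19) to spare. If $D_i$ is small, then $y=O(D_i)$ and the sector holds four nearly full caps. The neighbors are at unit distance in the directions $0$, $\pi/3$, $2\pi/3$ and $\pi$, up to errors $O(D_i)$.

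These local statements can be joined together. There is a length $R$, depending only on $n$, with the following property for any fixed $A$ and small enough $\epsilon$:

> **(L)** If $D_i\le A\epsilon$ whenever $|x_i-x|<R$, then the centers with $|x_i-x|\le3$ form a piece of an $n$-row triangular lattice. Their bond vectors, and their heights $(r-1)\sqrt3/2$, have errors $O(\epsilon)$.

To see this, note that every center not at the lower wall has a neighbor at least $0.8$ below it. A chain of at most $2n$ bonds therefore leads from any center to that wall. Adjacent centers share a bond, so their orientations agree to $O(\epsilon)$, and the orientation at the wall is horizontal. This fixes all heights and bond directions to $O(\epsilon)$. Every center then has its full set of lattice neighbors, and the width of the channel fixes the number of rows at $n$.

### B. Removing the defects

Where (L) applies, call a *slice* the $n$ disks in columns $2j-1$ and $2j$, labeled as in Sec. IV. Let $X$ denote their mean abscissa.

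Consider the stretch of channel from one slice up to, but excluding, a later one. The region between them need not be ordered. If the stretch holds $N'$ disks, define its excess length as

$$E=n(X'-X)-N' .$$

The cells of the stretch fill the region between two polygonal lines. Up to errors $O(\epsilon)$, these lines are translates of each other by $X'-X$. Comparing areas gives

$$\frac{\sqrt3}2E=\sum_iD_i-\epsilon(X'-X)+O(\epsilon).\tag{20}$$

The excess lengths around the ring add up to

$$nL'-N=\frac{N\epsilon^2\ell}{n+1}+n.\tag{21}$$

The sum of $D_i$ over the whole ring is $\epsilon L'+(\sqrt3/2)(nL'-N)$, which is less than $2\epsilon L'$.

Call a center *rough* if $D_i>4R\epsilon$, and surround its abscissa by an open interval of half-length $R$. Any component of the union of these intervals has length at most $\sum D_i/(2\epsilon)$, summed over its rough centers. In particular, the union is not the whole ring.

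Property (L) holds at both ends of each component, so we may choose a slice just inside each end. For the stretch between them, (20) gives

$$\frac{\sqrt3}2E\ge\frac12\sum_iD_i-C_1\epsilon .$$

There are two cases.

1. If $\sum D_i<4C_1\epsilon$, then (L) holds throughout the stretch, with a larger value of $A$.
2. Otherwise we call the stretch *broken*. It satisfies $(\sqrt3/2)E\ge\sum D_i/4\ge\epsilon(X'-X)/2$, and hence $E\ge\epsilon N'/C$.

Outside the broken stretches the system is an $n$-row crystal. There $E$ is the sum of $\Delta x-1$ over row bonds, and each bond obeys

$$\Delta x\ge\sqrt{1-\Delta y^2}\ge1-C\epsilon^2.\tag{22}$$

Comparison with (21) shows that the broken stretches contain $O(\epsilon N)$ disks in all. It also shows that $\sum|\Delta x-1|=O(\epsilon^2N)$ in the crystal.

Now set

$$M=(n+1)\lceil\epsilon^{-1/8}\rceil$$

and divide each crystalline stretch into blocks of $M$ slices. The remainders contain $O(\epsilon MN)$ disks. Call a block *regular* if its internal row bonds satisfy $\sum|\Delta x-1|\le\epsilon^{3/2}$. At most $O(\epsilon^{1/2}N)$ blocks are not regular. All but $O(\epsilon^{3/8}N)$ disks therefore lie in regular blocks.

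Let $E_b=\sum(\Delta x-1)$ over the internal row bonds of a block. The broken stretches have positive excess, and only $o(N)$ crystalline row bonds are not internal to regular blocks. Equations (21) and (22) then give

$$\sum_{\text{regular}}E_b\le N\epsilon^2\left[\frac{\ell}{n+1}+o(1)\right].\tag{23}$$

### C. The configuration integral

Each configuration has been split into $J$ regular blocks and $m=N-nMJ$ other disks. We drop all exclusion conditions between these objects. With $P=p(n+1)/\epsilon^2$, inequality (23) gives

$$Q\le e^{N[p\ell+o(1)]}\sum_J\frac{(L'h)^m}{m!}\,\frac{L'^J}{J!}\,Z^J.\tag{24}$$

Here $Z$ is the integral of $e^{-PE_b}$ over one regular block, with the abscissa of one disk held fixed. The sum is restricted to $m=O(\epsilon^{3/8}N)$. Both $m/N$ and $J/N$ are $o(1)$, so the two factorial terms are $e^{o(N)}$.

Within a regular block we can write

$$y_{r,k}=(r-1)\sqrt3/2+\epsilon z_{r,k},\qquad x_{r,k}=k/2+v_r+O(\epsilon^{3/2}),$$

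where $v_r$ is fixed by the first disk of row $r$. Both $z_{r,k}$ and $t_r=(v_{r+1}-v_r)/(\sqrt3\,\epsilon)$ are bounded.

Expanding the condition that diagonal neighbors do not overlap gives $g^\pm_{r,k}\ge-\eta$, with $\eta=C\epsilon^{1/2}$. The substitution

$$z_{r,k}\to\frac{z_{r,k}+\eta r}{1+(n+1)\eta},\qquad t_r\to\frac{t_r}{1+(n+1)\eta}$$

maps these configurations into $\Omega(t)$. It changes both $B$ and the logarithm of the volume by $o(M)$.

As longitudinal coordinates we use the $n-1$ offsets $v_{r+1}-v_r$ and the $n(M-1)$ row gaps

$$s=\Delta x-\sqrt{1-\Delta y^2}\ge0 .$$

The Jacobian is unity, and the offsets range over a volume less than one. Moreover

$$PE_b=P\sum s-\tfrac12p(n+1)B+o(M).\tag{25}$$

Each $s$ integration gives at most $1/P$, and the $z$ integration is bounded by (13). Since $\ln P=o(M)$, we obtain

$$\frac{\ln Z}{nM}\le\ln\frac{\epsilon^3}{n+1}+\frac2n\ln\mu_n-\ln p+G(p)+e_n(p)+o(1).$$

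Finally, $nMJ$ may be replaced by $N$ in (24), because $\epsilon^{3/8}\ln\epsilon\to0$. This proves the upper bound in (7).

## VI. Lower bound and the buckled states

Fix $0\le\theta<1$ with $\ell+\theta^2>0$. We construct enough configurations to attain (10), using blocks of the same size $M$ as before.

### A. Transverse coordinates

Let $\gamma_k$ start at $\gamma_1=0$ and move in unit steps, reversing direction only at $0$ and $n+1$. Its period is $2(n+1)$. Define $\chi_{r,k}=1$ if $r>\gamma_k$, and $\chi_{r,k}=0$ otherwise.

Since $r>\gamma_k$ implies $r+1>\gamma_{k\pm1}$, the array $\chi$ lies in $\Omega(0)$. Along each row it changes value twice per period. The displacements $z=\chi$ describe Molnár's packing to leading order in $\epsilon$. For $n=2$ they lift every third disk from its wall, as in the buckled crystal of Refs. [2,4].

To add thermal fluctuations, draw $z'\in\Omega(0)$ from the probability density

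$$\mu_n^{-(2M-1)}\,\psi(z'_{\cdot,1})\,\psi'(z'_{\cdot,2M}).\tag{26}$$

The columns then form a Markov chain that is stationary under $k\to k+2$. Its correlations decay exponentially, because the largest singular value of $\mathsf K$ is simple and isolated.

Stationarity gives $\langle\Delta z'\rangle=0$. In each row, $\sum\Delta\chi\,\Delta z'$ therefore has mean zero and variance $O(M)$. We retain those $z'$ for which:

1. $|\sum\Delta\chi\,\Delta z'|\le M^{3/4}$ in every row;
2. $|z'_{r,k}-r/(n+1)|<1/[4(n+1)]$ in the first and last columns.

As $M\to\infty$, the probability of the first condition tends to one and that of the second to a positive constant. Since $\psi$ and $\psi'$ are bounded, the retained set has volume at least $\mu_n^{2M}/C$. The second condition ensures that any two retained blocks can be placed side by side with nonnegative diagonal gaps.

With $\eta=\epsilon^{1/2}$, we now set

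$$z_{r,k}=(1-\eta)\left[\theta\chi_{r,k}+(1-\theta)z'_{r,k}\right]+\frac{\eta r}{n+1}.\tag{27}$$

All the gaps (12), with $t=0$, are at least $\eta/(n+1)$. By the first condition, every row of a block has

$$\sum(\Delta z)^2\ge\frac{2M}{n+1}\left[\theta^2-o(1)\right].\tag{28}$$

### B. Longitudinal coordinates

Give each block the length $L_b=M[1+\epsilon^2\ell/(n+1)]$. In each row, put the first disk a distance $s_0\ge0$ to the right of its reference position, which is $k/2$ from the start of the block. Separate the later disks by $\sqrt{1-\Delta y^2}+s_j$, with $s_j\ge0$ and

$$\sum_{j=0}^{M-1}s_j\le w\equiv L_b-1-\sum\sqrt{1-\Delta y^2}.$$

This prevents overlaps along the row, including at the junction with the next block. By (28),

$$w\ge\frac{M\epsilon^2}{n+1}\left[\ell+\theta^2-o(1)\right].$$

Every disk is displaced longitudinally by only $O(M\epsilon^2)=o(\epsilon^{3/2})$. The transverse margin in (27) is of order $\epsilon^{3/2}$, so diagonal neighbors do not overlap either. All other pairs are far from contact.

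Different choices of the variables give different unlabeled configurations. Each row contributes a volume $w^M/M!$. The transverse coordinates of a block contribute at least

$$[\epsilon(1-\eta)(1-\theta)]^{nM}\mu_n^{2M}/C .$$

Stirling's formula now gives

$$S_{n,\epsilon}(\ell)\ge1+\ln(\ell+\theta^2)+\ln(1-\theta)-o(1).$$

By (10), this is the required lower bound on the flat and buckled branches. Concavity of $S_{n,\epsilon}$ extends it across the coexistence interval. The proof of (7) is complete.

## VII. The order parameter

The two phases can be distinguished by the mean-square step in height along the rows. For any configuration define

$$U=\frac{n+1}{2N}\sum\min\left\{\frac{(y_i-y_j)^2}{\epsilon^2},\,9\right\},$$

where the sum is over pairs closer than $1.1$ that have $|y_i-y_j|<1/2$.

In a regular block these pairs are the row bonds. Averaging (15) along a row gives $|t_{r-1}+t_r|\le1+o(1)$. Thus $|\Delta z|\le2+o(1)$ and the cutoff has no effect, so that

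$$U=\frac{n+1}{2N}\sum_{\text{regular}}B+o(1).$$

Repeat Sec. V C for the configurations with $|U-u|\le\kappa$. By (23) and (25), the row gaps are confined to the simplex

$$\sum s\le\frac{N\epsilon^2[\ell+u+\kappa+o(1)]}{n+1}.$$

The transverse volume is at most $e^{-Np[u-\kappa-o(1)]}$ times the product of the block integrals $W$. Choose $p=p_\infty(\ell)$ and write $b=p(\ell+u+\kappa)$. The reduced entropy of these configurations is then at most

$$S(\ell)-(b-1-\ln b)+2p\kappa+e_n(p)+o(1),$$

and there are none if $b<0$.

The total entropy is at least $S(\ell)-o(1)$, and $b-1-\ln b>0$ unless $b=1$. Covering the range of $U$ by finitely many short intervals, we conclude that

$$U\to1/p_\infty(\ell)-\ell\tag{29}$$

in probability, as $N\to\infty$, $\epsilon\to0$ and $n\to\infty$ in that order. The order parameter is zero on the flat branch and equals $\theta^2$ on the buckled branch. It jumps by $\theta_c^2\simeq0.5117$ at $p_c$.

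## VIII. Discussion

The feature at $\phi_K$ does become a true transition as rows are added, as Godfrey and Moore anticipated. For the nearly commensurate channels studied here, however, it is not the hexatic–crystal transition, which occurs near $\phi=0.72$ [16]. Both phases are crystalline, and $\phi_K$ tends to the close-packing value $\pi/\sqrt{12}$. The relative jump in density is only of order $\epsilon^2/n$, although the jump in entropy per disk stays finite.

The solution also explains the resemblance to an ideal glass transition. The point $\theta=0$ remains a local maximum in (5) at every force. The flat branch can therefore be continued past the transition all the way to $\phi_K$, where its force diverges. This is the structure proposed by Kamien and Liu [17] for random close packing: a singularity on a metastable branch, preempted in equilibrium by a first-order transition. A connection with their argument was suspected in Ref. [2].

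The error term in (7) is too large to locate the crossover for two rows, but the limiting formula may still be compared with the published data. For $n=2$ and $\epsilon=0.084$, Eqs. (2) and (8) give $\beta F\sigma\simeq2.1\times10^3$ at $\phi_K\simeq0.8055$. The transfer-matrix results of Ref. [2] are $\phi=0.8053$ at $\beta F\sigma=2000$ and $\phi=0.8058$ at $\beta F\sigma=2500$, which bracket this value. Their fitted $d_{\rm eff}\simeq0.91$ is close to the limiting value $1$ in (11).

Our proof takes $\epsilon\to0$ before $n\to\infty$, and no singularity is claimed for a channel of finite width. We have not proved that the transition survives at fixed $\epsilon>0$ as $n\to\infty$. That would require a version of Sec. V that is uniform in $n$. The lifetime of the continued flat branch, and with it the status of the Vogel–Fulcher law suggested in Ref. [2], also remains open.
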